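\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Calabi--Yau fibrations with negative Hodge bundle]{On Calabi--Yau fibrations with negative Hodge bundle in large characteristics}
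\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Fujita's semipositivity theorem, and with it the canonical bundle formula, fails for Calabi--Yau fibrations of relative dimension $n\geq 6$ in every positive characteristic $p\leq 2^{2^{n-5}}$. The examples have no boundary, their total spaces are Gorenstein and canonical, and all of their fibers are normal. In a similar range of characteristics we construct terminal Mori fiber spaces whose relative anticanonical divisor is ample, and klt singularities none of whose index one covers is log canonical.
\end{abstract}

\maketitle

\section{Introduction}

For a fibration of complex varieties, the relative canonical sheaf has strong positivity properties. When the fibers have trivial canonical class, this positivity is the main content of the canonical bundle formula \cite{FM00}. Over a curve it rests on the following result \cite{Fuj78}.

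\begin{thm}[Fujita]\label{fujita}
Let $X$ be a complex projective variety with Gorenstein canonical singularities, and let $f\colon X\to B$ be a fibration onto a smooth curve. If $\omega_{X/B}\cong f^*L$ for a line bundle $L$, then $\deg L\geq 0$.
\end{thm}

In characteristics $2$ and $3$ there are quasi-elliptic surfaces with $\deg L<0$ \cite{Ray78, Lan79}. For $p\geq 5$ a regular curve of genus one is smooth \cite{Tat52}, and Theorem~\ref{fujita} holds for surfaces \cite{BM77}. In higher dimensions, canonical bundle formulas have been proved under assumptions on the geometric generic fiber. For instance, it is globally $F$-split in \cite{DS17}, and log canonical in \cite{Ben23}, where the minimal model program and resolution of singularities are also used. Such assumptions do not follow from the singularities of $X$ being mild. Already in dimension two, Wang and Zhang have found regular $K$-trivial surfaces that are not geometrically normal, in characteristics up to $7$ \cite{WZ26}.\\

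One is led to ask how large $p$ must be, compared to the relative dimension $n$, for Theorem~\ref{fujita} to hold with no assumption on the fibers. Related questions suggest a slowly growing bound. A bound linear in $n$ ensures that a Mori fiber space over a curve with smooth total space has normal general fibers \cite{PW22}, and the non-Cohen--Macaulay klt quotient singularities of \cite{Yas14, PRY26} occur only when $p$ is at most quadratic in the dimension. Our main result is that no polynomial or exponential bound suffices here, even if all fibers are normal.

\begin{thm}[Corollary~\ref{CY}]\label{introCY}
Let $n\geq 6$ and let $k$ be an algebraically closed field of characteristic $0<p\leq 2^{2^{n-5}}$. There is a projective $\Q$-factorial variety $X$ over $k$ with Gorenstein canonical singularities, and a fibration $f\colon X\to B$ onto a smooth curve, such that
\[
\omega_{X/B}\cong f^*L \quad\text{with}\quad \deg L<0 .
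\]
Every closed fiber $V$ is a normal $n$-fold with $\omega_V\cong\sO_V$ and $H^i(V,\sO_V)=0$ for $0<i<n$.
\end{thm}

Thus the behavior of quasi-elliptic surfaces reappears in every characteristic $p$, in dimension $\log_2\log_2p+O(1)$. There are also examples with $(n,p)=(2,7)$ and $(n,p)=(3,43)$, see Example~\ref{small}.\\

The construction has a counterpart for Fano fibrations. Koll\'ar, Miyaoka and Mori proved that $-K_{X/B}$ is never ample if $f$ is smooth \cite{KMM92}. This remains true for log canonical $X$ in characteristic zero \cite{AD13}, and there is a version for $F$-pure fibers in positive characteristic \cite{Eji19}. For terminal $X$ we obtain the following.

\begin{thm}[Corollary~\ref{Fano}]\label{introFano}
Let $n\geq 7$ and let $k$ be an algebraically closed field of characteristic $0<p\leq 2^{2^{n-6}}$. There is a projective $\Q$-factorial terminal $(n+1)$-fold $X$ over $k$, and a Mori fiber space $f\colon X\to B$ onto a smooth curve, such that $-K_{X/B}$ is ample.
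\end{thm}

Lastly, we treat a local question. Kawamata showed that a klt surface singularity has a canonical index one cover when $p\geq 5$, and that this can fail for $p=2,3$ \cite{Kaw99}. In higher dimensions the exceptional primes again grow doubly exponentially.

\begin{thm}[Corollary~\ref{cover}]\label{introcover}
Let $n\geq 7$ and let $k$ be an algebraically closed field of characteristic $5\leq p\leq 2^{2^{n-5}}$. There is an $n$-dimensional klt singularity over $k$ none of whose index one covers is log canonical.
\end{thm}

These are lower bounds. We do not prove that any of the three classical statements becomes true for $p$ large in terms of $n$, see Remark~\ref{limits}.

\section{Acknowledgments}

Twisting an inseparable equation over a curve that carries a suitable exact differential is an idea of Raynaud \cite{Ray78}, building on Tango \cite{Tan72}. Higher dimensional versions, with other aims, appear in \cite{Muk13} and \cite{CEKZ21}. The curve in Lemma~\ref{tango} is a standard example from this literature. The estimate in Proposition~\ref{estimate} is modeled on Reid's criterion for hyperquotient singularities \cite{Rei87}. Greedy sums of unit fractions are a familiar source of doubly exponential examples in birational geometry, see \cite{ETW23}.

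\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Varieties are integral, separated and of finite type over $k$. A fibration is a projective morphism $f\colon X\to B$ with $f_*\sO_X=\sO_B$.\\

Let $X$ be a normal variety with $K_X$ $\Q$-Cartier, and let $E$ be a prime divisor on a normal birational model of $X$, with nonempty center on $X$. We write $v$ for the valuation of $E$. For a $\Q$-Cartier divisor $D$ on $X$, we write $v(D)$ for the coefficient of $E$ in the pullback of $D$. If $\theta$ is a nonzero rational top form on $X$, the log discrepancy of $E$ is
\begin{equation}\label{logdisc}
A(E)=1+\ord_E\theta-v(\Div_X\theta).
\end{equation}
As in \cite{Kol13}, $X$ is log canonical (resp.\ klt) if $A(E)\geq 0$ (resp.\ $A(E)>0$) for all $E$. It is canonical (resp.\ terminal) if $A(E)\geq 1$ (resp.\ $A(E)>1$) for all exceptional $E$. We never use resolution of singularities.\\

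Suppose that $K_X$ has Cartier index $I$ at a closed point $o$. An \emph{index one cover} of $o\in X$ is the spectrum of $\bigoplus_{j=0}^{I-1}\sO_X(jK_X)_o$, with the multiplication given by an isomorphism $\sO_X(IK_X)_o\cong\sO_{X,o}$. When $p$ divides $I$, the singularities of the cover may depend on this isomorphism.

\begin{definition}\label{system}
A \emph{system of exponents} consists of positive integers $a_1,\dots,a_r$ prime to $p$, with $r\geq 2$, such that
\[
\eps:=1-\frac1p-\sum_{i=1}^r\frac1{a_i}>0,
\]
together with a positive common multiple $d$ of $p,a_1,\dots,a_r$. We put
\[
w_i=\frac d{a_i},\qquad w=\frac dp,\qquad e=d\eps=d-w-\sum_{i=1}^r w_i .
\]
\end{definition}

These are positive integers. Note that $a_i\geq 2$, that $d\geq 6$, and that every common divisor of $w,w_1,\dots,w_r$ divides $e$.

\begin{remark}\label{logpole}
Since $k$ is perfect, both $E$ and the model containing it are smooth at the generic point of $E$. At that point, $\dlog\varphi$ lies in $\Omega^1(\log E)$ for every nonzero rational function $\varphi$. Hence a top form which is a wedge product of such forms and of forms regular along $E$ has at most a simple pole along $E$.
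\end{remark}

\section{A family of hypersurfaces over a Tango curve}

Fix a system of exponents. Let $B\subset\mathbb P^2$ be the closure of the affine curve
\[
U=\{\eta^d-\eta=s^{d-1}\}\subset \mathbb A^2_{s,\eta}.
\]

\begin{lem}\label{tango}
The curve $B$ is smooth, $B\setminus U$ is a single point $\infty$, and $\Div(\dd s)=dN$ for the divisor $N=(d-3)\infty$. There are an affine neighborhood $U'$ of $\infty$ and regular functions $\tau, c$ on $U\cap U'$ such that
\begin{itemize}
\item $\Div(\tau)=-N$ on $U'$, and
\item $s':=\tau^ds-c^p$ is regular on $U'$, and $\dd s'$ has no zero on $U'$.
\end{itemize}
\end{lem}

\begin{proof}
As $p\mid d$, the derivative of the equation with respect to $\eta$ is $-1$. So $U$ is smooth and $\dd s$ has no zero on $U$. The homogeneous equation $\eta^d-\eta\xi^{d-1}-s^{d-1}\xi$ has one zero with $\xi=0$, and its $\xi$-derivative does not vanish there. Therefore $B$ is a smooth plane curve of degree $d$, and $\Div(\dd s)=d(d-3)\infty$.

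Let $z$ be a uniformizer at $\infty$ and put $\tau=z^{3-d}$. The form $\dd(\tau^ds)=\tau^d\,\dd s$ has order zero at $\infty$. Hence only exponents divisible by $p$ occur in the polar part of $\tau^ds$, and this polar part equals $c^p$ for some $c\in k[z^{-1}]$. Any small enough $U'$ will do.
\end{proof}

Give variables $x_1,\dots,x_r,t$ the weights $w_1,\dots,w_r,w$. Choose further variables $u_1,\dots,u_q$, with $q\geq 1$, of positive integer weights $b_1,\dots,b_q$, and put $b=\sum_jb_j$. We call $x_i,t,u_j$ the \emph{coordinates}, and we assume:
\begin{equation}\label{wellformed}
b_1=1\quad\text{and}\quad \gcd(w_1,\dots,w_r,w,b_2,\dots,b_q)=1 .
\end{equation}
Let $m\in k[u_1,\dots,u_q]$ be nonzero and homogeneous of degree $w$. Over $U$ and over $U'$, respectively, consider the affine hypersurfaces defined by
\[
F=\sum_ix_i^{a_i}+t^p+s\,m(u)^p,\qquad F'=\sum_i(x_i')^{a_i}+(t')^p+s'm(u)^p .
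\]
Both equations are homogeneous of degree $d$. Over $U\cap U'$ the graded substitution
\begin{equation}\label{glue}
x_i'=\tau^{w_i}x_i,\qquad t'=\tau^wt+c\,m(u),
\end{equation}
which fixes the $u_j$, gives $F'=\tau^dF$. So the two hypersurfaces glue to a cone $Y\to B$. We let
\[
f\colon X=\Proj_B\sO_Y\to B,
\]
and we denote by $H$ the divisor on $X$ cut out by $u_1$. The two charts have the same shape, so we will carry out local arguments over $U$ only.

\begin{prop}\label{basic}
With the above notation the following hold.
\begin{enumerate}
\item $X$ is a normal, Cohen--Macaulay, $\Q$-factorial projective variety, and $f$ is a fibration with $\rho(X/B)=1$.
\item Every closed fiber of $f$ is isomorphic to
\[
V=\Big\{\sum_ix_i^{a_i}+t^p=0\Big\}\subset\mathbb P(w_1,\dots,w_r,w,b_1,\dots,b_q).
\]
This is a normal variety of dimension $n=r+q-1$, and $H^i(V,\sO_V)=0$ for $0<i<n$.
\item Over $U$, the variety $X$ is smooth on the open set $X^\circ$ where at most one coordinate vanishes.
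\item $H$ is $\Q$-Cartier, nef and $f$-ample.
\item $K_{X/B}\sim(e-b)H-ef^*N$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\partial F/\partial x_i=a_ix_i^{a_i-1}$ and $\partial F/\partial s=m^p$. So the singular locus of $Y$ lies in $\{x_1=\dots=x_r=t=0\}$, which has codimension at least $r\geq 2$ in $Y$. Being a connected local hypersurface, $Y$ is therefore a normal Cohen--Macaulay variety, and $X$ is normal. Let $\zeta$ be a coordinate and let $S$ be the graded ring of $Y|_U\cap\{\zeta\neq0\}$. Then $S$ is finite over its subring $S_0[\zeta^{\pm1}]$, which is a direct summand of $S$. It follows that $S_0$ is Cohen--Macaulay, and hence so is $X$.

Forgetting $t$ defines a finite, purely inseparable, surjective morphism from $X$ to a Zariski locally trivial bundle of weighted projective spaces over $B$. That bundle is $\Q$-factorial of relative Picard number one. Every prime divisor on $X$ is proportional to the pullback of its image, so $X$ has the same two properties.\\

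On the fiber over a point with $s=s_0$, replace $t$ by $t+s_0^{1/p}m(u)$. This identifies the fiber with $V$. The graded ring of $V$ is a hypersurface ring of dimension $n+1$, singular only in codimension $r$. So it is a normal Cohen--Macaulay domain. Its local cohomology at the vertex vanishes in degrees at most $n$, which gives (2). In particular the fibers are integral and $f_*\sO_X=\sO_B$. This completes (1).\\

By \eqref{wellformed}, near each point of $X^\circ$ there is an invertible Laurent monomial $y$ of degree one in the coordinates. It identifies the punctured cone locally with $X^\circ\times\mathbb G_m$. The cone is smooth there because $x_1\neq0$ or $x_2\neq0$, and (3) follows. Moreover, the complement of $X^\circ$ in $f^{-1}(U)$ has codimension at least two, since $F$ stays nonzero when any two coordinates are set to zero.\\

On $\{\zeta\neq0\}$ we have $(\deg\zeta)H=\Div(u_1^{\deg\zeta}/\zeta)$. So $H$ is $\Q$-Cartier, and it is $f$-ample as it represents $\sO_X(1)$. Let $D_i$ be the divisor cut out by $x_i$ over $U$ and by $x_i'$ over $U'$. By \eqref{glue}, $w_iH\sim D_i+w_if^*N$. Also $b_jH$ is linearly equivalent to the divisor cut out by $u_j$. These divisors and the $D_i$ have no common point. Every curve on $X$ therefore meets one of them properly, and so has nonnegative intersection with $H$. This is (4).\\

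Finally we show (5). Over $U$, the sheaf $\omega_Y$ is generated by the residue $\Omega$ of $F^{-1}\,\dd s\wedge\bigwedge_\zeta\dd\zeta$, where $\zeta$ runs over the coordinates. Let $P=\prod_\zeta\zeta$, which has degree $d+b-e$. Computing the residue with respect to $x_i$, or with respect to $s$, gives
\[
\Omega=\pm\frac{P}{a_ix_i^{a_i}}\,\dd s\wedge\bigwedge_{\zeta\neq x_i}\dlog\zeta=\pm\frac{P}{m^p}\bigwedge_{\zeta}\dlog\zeta .
\]
Put $\bar\zeta=\zeta/u_1^{\deg\zeta}\in k(X)$. Then $\Omega=u_1^{b-e}\,\theta\wedge\dlog u_1$, where $\theta$ is the rational top form on $X$ given by
\begin{equation}\label{theta}
\theta=\pm\frac{P}{a_ix_i^{a_i}u_1^{b-e}}\,\dd s\wedge\bigwedge_{\zeta\neq x_i,u_1}\dlog\bar\zeta
=\pm\frac{P}{m^pu_1^{b-e}}\bigwedge_{\zeta\neq u_1}\dlog\bar\zeta .
\end{equation}
For $y$ as above we have $\theta\wedge\dlog u_1=\theta\wedge\dlog y$. Hence $(u_1/y)^{b-e}\theta$ is a local generator of $\omega_{X^\circ}$, and
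\begin{equation}\label{divtheta}
\Div\theta=(e-b)H\quad\text{over }U .
\end{equation}
Define $\Omega'$ and $\theta'$ over $U'$ in the same way. We have $\dd s'=\tau^d\,\dd s$ and $F'=\tau^dF$, and the Jacobian of \eqref{glue} is $\tau^{d-e}$. So $\Omega'=\tau^{d-e}\Omega$ and $\theta=\tau^{e-d}\theta'$. On all of $X$ we find
\[
K_X=\Div\theta=(e-b)H+(d-e)f^*N .
\]
Since $K_B\sim dN$, this proves (5).
\end{proof}

Let $E$ be a divisor over $X$ whose center meets $f^{-1}(U)$, and let $v$ be its valuation. A nonzero homogeneous function $g$ of degree $j$ on $Y|_U$ cuts out the effective $\Q$-Cartier divisor $\Div(g/u_1^j)+jH$ over $U$. We write
\[
v(g):=v(g/u_1^j)+j\,v(H)\in\Q_{\geq0}.
\]
This number is positive exactly when $g$ vanishes on the center of $E$. It is additive in products, it satisfies the ultrametric inequality in each degree, and
\begin{equation}\label{congruence}
v(g)\equiv j\,v(u_1)\pmod{\Z}.
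\end{equation}

\begin{prop}\label{estimate}
Put $\mu=\min\{a_1v(x_1),\dots,a_rv(x_r),\,p\,v(m)\}$. Then $p\,v(t)\geq\mu$, and
\[
A(E)\geq\sum_iv(x_i)+v(t)+\sum_jv(u_j)-\mu .
\]
In particular $A(E)\geq\sum_jv(u_j)-\eps\mu$.
\end{prop}

\begin{proof}
The first claim follows from $F=0$, since $v(s)\geq0$. The form $\dd s$ is regular along $E$, so Remark~\ref{logpole} applies to the wedge products in \eqref{theta}. Together with \eqref{logdisc} and \eqref{divtheta}, it gives
\[
A(E)\geq v(P)-a_iv(x_i)\ \text{ for all } i,\qquad A(E)\geq v(P)-p\,v(m).
\]
This is the displayed estimate. For the last claim, note that $\sum_iv(x_i)+v(t)\geq(1-\eps)\mu$.
\end{proof}

\section{Existence of short systems of exponents}

Proposition~\ref{estimate} is useful only when $\eps$ is small compared to $1/p$. A greedy choice achieves this with about $\log_2\log_2p$ exponents.

\begin{lem}\label{greedy}
Let $r\geq5$ and $p\leq2^{2^{r-4}}$. There is a system of exponents $a_1<\dots<a_r$, with $d=\lcm(p,a_1,\dots,a_r)$, such that
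\[
a_r>p,\qquad \eps<\frac1{2pa_r},\qquad e^2<w .
\]
\end{lem}

\begin{proof}
Put $\eps_0=1-1/p$. For $1\leq i\leq r$, let $a_i$ be the least integer which is prime to $p$ and larger than $1/\eps_{i-1}$, and put $\eps_i=\eps_{i-1}-1/a_i$. Thus $\eps=\eps_r$. As $a_i\leq1/\eps_{i-1}+2$, we have
\begin{equation}\label{recursion}
0<\eps_i\leq\frac{2\eps_{i-1}}{a_i}<2\eps_{i-1}^2 .
\end{equation}
The pair $(a_1,a_2)$ is $(3,7)$, $(2,7)$, $(2,4)$ or $(2,3)$, according as $p=2$, $p=3$, $p=5$ or $p\geq7$. In each case $\eps_1<1/2$ and $\eps_2\leq1/6$. For $i\geq2$ we get $a_{i+1}>1/\eps_i>a_i$ from \eqref{recursion}. So the $a_i$ increase, and $a_i\geq i+1$.

By \eqref{recursion} again, $2\eps_i\leq3^{-2^{i-2}}$ for $i\geq2$. Since $r\geq5$, we have $3^{2^{r-4}}\geq2\cdot2^{2^{r-4}}\geq2p$. Hence
\[
\eps_{r-2}\leq\frac1{4p},\qquad\eps_{r-1}<\frac1{8p^2},\qquad a_{r-1}>4p,\qquad a_r>8p^2 .
\]
In particular $a_r>p$ and $\eps\leq2\eps_{r-1}/a_r<1/(2pa_r)$.

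Let $\Pi=a_1\cdots a_r$. Then $d\leq p\Pi$, and \eqref{recursion} gives $\eps<2^r/\Pi$. So $e^2/w=pd\eps^2<4^rp^2/\Pi$. On the other hand,
\[
\Pi>(r-1)!\cdot32p^3\geq6\cdot4^{r-4}\cdot32p^3=\tfrac34\,4^rp^3>4^rp^2 .
\]
Therefore $e^2<w$.
\end{proof}

\section{Singularities of the examples}

We first choose the variables $u_j$ so that $b=e$. If $e=1$, take $q=1$ and $m=u_1^w$. If $e\geq2$, take $q=2$ with weights $(1,e-1)$. In this case write $w=\alpha+\beta(e-1)$ with $0\leq\alpha<e-1$, choose distinct $\lambda_1,\dots,\lambda_\beta\in k$, and put
\[
m=u_1^\alpha\prod_{j=1}^\beta(u_2-\lambda_ju_1^{e-1}).
\]
Condition \eqref{wellformed} holds in both cases, because a common divisor of $w,w_1,\dots,w_r$ divides $e$.

\begin{prop}[The Calabi--Yau case]\label{canonical}
Assume that $e=1$ or $e^2<w$. For the above choice of $u_j$ and $m$, the variety $X$ is Gorenstein and canonical, and $\omega_{X/B}\cong f^*\sO_B(-eN)$.
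\end{prop}

\begin{proof}
By Proposition~\ref{basic}, $X$ is Cohen--Macaulay and $K_{X/B}\sim-ef^*N$. So $X$ is Gorenstein and all log discrepancies are integers. It is enough to show that $A(E)>0$ for every $E$. We may assume that the center of $E$ meets $f^{-1}(U)$, and we let $\mu$ be as in Proposition~\ref{estimate}.

Suppose that $\mu=0$. If some coordinate vanishes on the center, then $A(E)>0$ by Proposition~\ref{estimate}. If none does, the center meets the smooth open set $X^\circ$, and $A(E)\geq1$.

Suppose that $\mu>0$. Then $x_1,\dots,x_r$, $t$ and $m$ all vanish on the center. The coordinates have no common zero on $X$, so $e\geq2$, and $u_1,u_2$ do not both vanish there. Consequently exactly one of the irreducible factors of $m$ vanishes on the center. After a substitution $u_2\mapsto u_2+\lambda_ju_1^{e-1}$, which changes neither $X$ nor $H$, we may assume that this factor is $u_1$ or $u_2$. Its multiplicity in $m$ is at most $e$. Hence
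\[
v(u_1)+v(u_2)\geq\frac{v(m)}e\geq\frac\mu{pe}.
\]
Since $\eps=e/(pw)$, Proposition~\ref{estimate} gives
\[
A(E)\geq\frac\mu p\Big(\frac1e-\frac ew\Big)>0. \qedhere
\]
\end{proof}

\begin{prop}[The Fano case]\label{terminal}
Assume that $d=\lcm(p,a_1,\dots,a_r)$, that $a_r$ is the largest of $p,a_1,\dots,a_r$, and that $\eps<1/(2pa_r)$. Take $q=3$, give $u_1,u_2,u_3$ the weights $1,w,e$, and let $m=u_2$. Then $X$ is terminal and $-K_{X/B}$ is ample.
\end{prop}

\begin{proof}
The choice of $d$ gives $\gcd(w_1,\dots,w_r,w)=1$, so \eqref{wellformed} holds. By Proposition~\ref{basic},
\[
-K_{X/B}\sim(w+1)H+ef^*N .
\]
As $H$ is $f$-ample, $H+Mf^*N$ is ample for $M\gg0$. For such $M$, the divisor $-K_{X/B}$ is a positive combination of this ample divisor and the nef divisor $H$. So it is ample.\\

Let $E$ be exceptional over $X$, with center meeting $f^{-1}(U)$. We must show that $A(E)>1$. Put
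\[
\delta_0=v(t)-\frac\mu p,\qquad\delta_i=v(x_i)-\frac\mu{a_i}\quad(1\leq i\leq r).
\]
These numbers are nonnegative. Put also
\[
J=\sum_{i=1}^rv(x_i)+v(t)+v(u_3)-\mu=\sum_{i=0}^r\delta_i+v(u_3)-\eps\mu .
\]
The monomial $x_1\cdots x_rtu_3$ has degree $d$, and $\mu$ is the value of a monomial of degree $d$. So by \eqref{congruence}, both $J$ and $j:=d\,v(u_1)-\mu$ are integers, and
\begin{equation}\label{deltas}
\delta_0\equiv\frac jp,\qquad\delta_i\equiv\frac j{a_i}\pmod\Z .
\end{equation}
Proposition~\ref{estimate} reads
\begin{equation}\label{AJ}
A(E)\geq J+v(u_1)+v(u_2),\qquad\text{where } v(u_2)\geq\mu/p .
\end{equation}

If $\mu\geq2p$, then $A(E)\geq\mu(1/p-\eps)>\mu/(2p)\geq1$.

Suppose that $0<\mu<2p$. Then $0<\eps\mu<1/a_r$ and $0<\mu/d<1$. We claim that some $\delta_i$ is nonzero. Otherwise $d$ divides $j$ by \eqref{deltas}. Then $v(u_1)\equiv\mu/d$ and $v(u_3)\equiv\eps\mu$ modulo $\Z$, so both values are positive. The remaining coordinates have positive value because $\mu>0$. This is impossible, since the coordinates have no common zero. Now \eqref{deltas} shows that $\sum_i\delta_i\geq1/a_r>\eps\mu$. So the integer $J$ is positive, and \eqref{AJ} gives $A(E)\geq1+\mu/p>1$.

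Suppose finally that $\mu=0$. If $v(u_1)\notin\Z$, then one of $v(x_i)$, $v(t)$ is not an integer, by \eqref{congruence} and $\gcd(w_1,\dots,w_r,w)=1$. So $J\geq1$ and $A(E)\geq1+v(u_1)>1$. If $v(u_1)\in\Z$, then all coordinates have integer values. When two of these are positive, Proposition~\ref{estimate} gives $A(E)\geq2$. Otherwise the center meets the smooth open set $X^\circ$, and $A(E)\geq2$ because $E$ is exceptional.
\end{proof}

In the local case, the twist over $B$ is replaced by a quotient.

\begin{prop}[The local case]\label{local}
Assume that $p\geq5$ and $\eps<1/p$. Choose a prime $\ell>2d^2$, and grade
\[
R=k[x_1,\dots,x_r,t,u]/(G),\qquad G=\sum_ix_i^{a_i}+t^p+u^p,
\]
by $\Z/p\times\Z/\ell$, with
\[
\deg x_i=(0,w_i),\qquad\deg t=(1,w),\qquad\deg u=(2,w).
\]
Then $Z=\Spec R_0$ is a klt variety of dimension $r+1$. Every index one cover of $Z$ at the origin $o$ is normal, and is not log canonical.
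\end{prop}

\begin{proof}
Since $G=\sum_ix_i^{a_i}+(t+u)^p$ and $r\geq2$, the ring $R$ is a normal domain. Let $Z_1$ be the spectrum of the part of $R$ of degree zero in $\Z/p$. Then $Z_1$ and $Z$ are normal. Moreover $Z$ is the quotient of $Z_1$ by a cyclic group of order $\ell$, acting freely away from the origin. So $Z$ is klt if $Z_1$ is \cite[Corollary 2.43]{Kol13}.

The variety $Z_1$ is the Cartier divisor $G=0$ in the toric variety $W=\mathbb A^r\times\frac1p(1,2)$. The characters of the torus of $W$ have the basis $x_1,\dots,x_r$, $T=t^p$, $\bar u=u/t^2$. As $u^p=T^2\bar u^p$, on $W$ we have
\[
\dd G=\sum_ia_ix_i^{a_i}\dlog x_i+(t^p+2u^p)\dlog T .
\]
Let $\theta$ be the residue along $Z_1$ of $G^{-1}$ times the invariant volume form of the torus. By the formula for $\dd G$, each of $a_ix_i^{a_i}\theta$ and $(t^p+2u^p)\theta$ is, up to sign, a wedge product of logarithmic differentials.

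The variety $W$ is smooth outside $\{t=u=0\}$, and this locus has codimension two in $Z_1$. By adjunction, $-\Div\theta$ is the restriction of the toric boundary. That is, $\Div\theta=-\frac1p\Div(P^p)$ with $P=x_1\cdots x_rtu$. In particular $K_{Z_1}$ is $\Q$-Cartier.

Let $E$ be a divisor over $Z_1$. Write $v(t)=v(t^p)/p$, define $v(u)$ and $v(P)$ in the same way, and put
\[
\mu=\min\{a_1v(x_1),\dots,a_rv(x_r),\,v(t^p+2u^p)\}.
\]
Remark~\ref{logpole} and \eqref{logdisc} give $A(E)\geq v(P)-\mu$. From $G=0$ we get $v(t^p+u^p)\geq\mu$, and hence $v(t^p)\geq\mu$ and $v(u^p)\geq\mu$. If $\mu>0$, then $A(E)\geq\mu(1/p-\eps)>0$. If $\mu=0$, then either $A(E)\geq v(P)>0$, or the center of $E$ meets the torus, where $Z_1$ is smooth. So $Z_1$ and $Z$ are klt.\\

Next we describe the index one covers. The form $x_1^{a_1}\theta$ descends to $Z$. Let $K_Z$ be its divisor. The pullback of $K_Z$ to $\Spec R$ is the divisor of $x_1^{a_1}/P$. This function has degree $\chi=(-3,e-w)$, which generates $\Z/p\times\Z/\ell$ because $p\geq5$ and $0<w-e<\ell$. Multiplication by its powers gives isomorphisms $\sO_Z(jK_Z)\cong R_{j\chi}$, compatible with products.

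The degrees of $t$ and of $u$ are also generators, so $R_{j\chi}$ contains a power of $t$ and a power of $u$. A generator of $R_{j\chi}$ at $o$ would divide both. It would then be a unit at the origin, which forces $j\chi=0$. Hence the index of $K_Z$ at $o$ is $I=p\ell$. The ring of any index one cover is therefore of the form
\[
R^h=\bigoplus_{j=0}^{I-1}(R_{j\chi})_o\,y^j\ \subset\ R_o[y]/(y^I-h)
\]
for a unit $h\in\sO_{Z,o}$. Rescaling $y$ by a constant, we may assume that $h(o)=1$.

Multiply each of $x_i,t,u$ by the power $y^j$, $0\leq j<I$, that puts it in $R^h$, and call the results $\tilde x_i,\tilde t,\tilde u$. A monomial in these elements equals the same monomial in $x_i,t,u$, times the appropriate $y^j$, times a power of $h$. It follows that they generate the maximal ideal $\mathfrak m$ of the local ring $R^h$. It also follows that they satisfy the equation $G=0$ with each term multiplied by a power of $h$. A nonconstant monomial of degree zero has weighted degree at least $\ell$, and so has more than $\ell/d>2d$ factors. Hence $h-1\in\mathfrak m^{2d+1}$. Taking $\tilde t+\tilde u$ in place of $\tilde t$, and dropping the tildes, we obtain a surjection
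\begin{equation}\label{completion}
k[[x_1,\dots,x_r,t,u]]\Big/\Big(\sum_ix_i^{a_i}+t^p+G_1\Big)\longrightarrow\widehat{R^h},
\end{equation}
where $G_1$ is a power series of order larger than $2d$.\\

Give $x_i,t,u$ the weights $2w_i,2w,1$. The associated graded ring of the source of \eqref{completion} is $k[x_1,\dots,x_r,t,u]/(\sum_ix_i^{a_i}+t^p)$, a normal domain. So the source is a normal domain of dimension $r+1$. The target has the same dimension, and therefore \eqref{completion} is an isomorphism. In particular $R^h$ is normal.

Consider the chart $x_i=u^{2w_i}\hat x_i$, $t=u^{2w}\hat t$ of the weighted blow-up. The strict transform has an equation of the form
\[
\sum_i\hat x_i^{a_i}+\hat t^{\,p}+uG_2=0 .
\]
It is regular at the generic point of the exceptional divisor $E=\{u=0\}$, with uniformizer $u$. By adjunction, a generator of the dualizing sheaf has order $2\sum_iw_i+2w-2d=-2e$ along $E$. The weighted blow-up is the blow-up of an $\mathfrak m$-primary ideal, so $E$ is also a divisor over $\Spec R^h$. Its log discrepancy is $1-2e<0$.
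\end{proof}

\section{Main Theorems}

\begin{cor}\label{CY}
Let $n\geq6$ and $p\leq2^{2^{n-5}}$. There is a fibration $f\colon X\to B$ from a projective $\Q$-factorial variety with Gorenstein canonical singularities onto a smooth curve, such that $\omega_{X/B}\cong f^*L$ with $\deg L<0$. Every closed fiber $V$ is a normal $n$-fold with $\omega_V\cong\sO_V$ and $H^i(V,\sO_V)=0$ for $0<i<n$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{greedy} with $r=n-1$. If it gives $e=1$, replace $d$ by $2d$. Then $e=2$ and $w\geq2a_r>4$. So in every case we have a system of exponents with $e\geq2$ and $e^2<w$. Propositions~\ref{basic} and~\ref{canonical} now give a fibration of relative dimension $r+1=n$, with $L=\sO_B(-eN)$. Its fibers have trivial dualizing sheaf by adjunction.
\end{proof}

\begin{remark}
In Corollary~\ref{CY} we have $K_X\sim_\Q(1-\eps)f^*K_B$. So $X$ has Kodaira dimension one and $f$ is its Iitaka fibration. There is no formula $K_X\sim_\Q f^*(K_B+\Delta_B+M_B)$ with $\Delta_B$ effective and $M_B$ pseudo-effective. Blowing up $X$ does not help. Since $X$ is canonical, for any normal variety $X'$ proper and birational over $X$ and any $j\geq1$, the direct image of $\sO_{X'}(jK_{X'/B})$ on $B$ is $L^{\otimes j}$.

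There is no conflict with \cite{DS17, Ben23}. The generic fiber of $f$ is canonical, but $V$ is not log canonical. Indeed, the chart $u_1=1$ of $V$ is the hypersurface at the end of the proof of Proposition~\ref{local}, with $G_1=0$.
\end{remark}

\begin{cor}\label{Fano}
Let $n\geq7$ and $p\leq2^{2^{n-6}}$. There is a Mori fiber space $f\colon X\to B$ from a projective $\Q$-factorial terminal $(n+1)$-fold onto a smooth curve, such that $-K_{X/B}$ is ample.
\end{cor}

\begin{proof}
Apply Lemma~\ref{greedy} with $r=n-2$, and then Proposition~\ref{terminal}. By Proposition~\ref{basic}, $X$ is $\Q$-factorial, the relative dimension is $r+2=n$, and $\rho(X/B)=1$. The divisor $-K_X$ is $f$-ample because $-K_{X/B}$ is ample.
\end{proof}

\begin{cor}\label{cover}
Let $n\geq7$ and $5\leq p\leq2^{2^{n-5}}$. There is an $n$-dimensional klt singularity none of whose index one covers is log canonical.
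\end{cor}

\begin{proof}
Combine Lemma~\ref{greedy}, for $r=n-1$, with Proposition~\ref{local}.
\end{proof}

\begin{Example}\label{small}
Particular primes allow smaller dimensions. For $p=7$ and exponents $(2,3)$ we have $d=42$ and $e=1$. Proposition~\ref{canonical} gives a Gorenstein canonical threefold, fibered in the surfaces
\[
\{x_1^2+x_2^3+t^7+su_1^{42}=0\}\subset\mathbb P(21,14,6,1),
\]
with $\deg f_*\omega_{X/B}=-39$. Similarly, the exponents $(2,3,7)$ give $e=1$ for $p=43$, and the exponents $(2,3,7,43,1807)$ give $e=1$ for $p=3263443$. So Theorem~\ref{fujita} fails in these characteristics in relative dimensions $3$ and $5$, respectively.

Proposition~\ref{local} applies to $(2,3,7)$ for $p=83$, and to $(2,3,7,43)$ for $p=3607$. This gives klt singularities of dimensions $4$ and $5$ with no log canonical index one cover.
\end{Example}

\begin{remark}\label{limits}
Let $p(n)\leq\infty$ be the supremum of the primes for which Theorem~\ref{fujita} fails in relative dimension $n$. Corollary~\ref{CY} and Bertrand's postulate give $\log_2\log_2p(n)\geq n-6$ for $n\geq6$. We have not shown that $p(n)$ is finite. The order of growth is, however, the best that these equations can give. All systems of exponents used above satisfy $0<1-\sum_i1/a_i\leq2/p$, and a theorem of Curtiss \cite{Cur22} bounds this difference from below by $2^{-2^r}$.
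\end{remark}

\end{document}
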